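\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\drho}{\mathrm{d}\rho}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generically free representations via semistability]{Generically free representations:\\ special characteristic via semistability}
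\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Guralnick classified the faithful irreducible representations $V$ of a simple algebraic group $G$ that are generically free in the sense of group schemes. Their last step, which treats the special characteristics, uses separate dimension bounds for each type and several machine calculations. We replace that step with a short argument. Kempf's theorem on unstable vectors implies, for all types and characteristics at once, that $\Lie(G)$ acts generically freely when $\dim V \ge 2\dim G - 2$. In special characteristic this leaves one family of tensor products and four other representations, which we treat by hand.
\end{abstract}

\maketitle

Fix an algebraically closed field $k$ of characteristic $p \ge 0$ and a simple algebraic group $G$ over $k$, with Lie algebra $\g$. A representation $\rho \colon G \to \GL(V)$ is \emph{faithful} if the group scheme $\ker \rho$ is trivial, and \emph{generically free} if the group scheme $G_v$ is trivial for generic $v$, that is, for all $v$ in a dense open subset of $V$. Over $\mathbb{C}$, the study of these stabilizers goes back to \cite{AVE} and \cite{AP}. For arbitrary $k$ and irreducible $V$, the group $G_v(k)$ was determined by Guralnick and Lawther \cite{GL}, and the vanishing of $\g_v = \Lie(G_v)$ was decided by Garibaldi and Guralnick \cite{GG1, GG2, GG3}. The outcome is the main theorem of \cite{GG3}, for which we give a simpler proof.

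\begin{specthm} \label{MT.group}
Suppose that $G$ is simple and that $V$ is faithful and irreducible.
\begin{enumerate}
\item \label{MT.et} The stabilizer of a generic vector is finite \'etale exactly when $\dim V > \dim G$ and $(G,V)$ is absent from Table \ref{lie.table}.
\item \label{MT.free} $V$ is generically free exactly when $\dim V > \dim G$ and $(G,V)$ is absent from both Table \ref{lie.table} and Table \ref{group.table}.
\end{enumerate}
\end{specthm}

\begin{table}[htb]
\begin{tabular}{cccr||cccr}
$G$ & $p$ & $\la$ & $\dim V$ & $G$ & $p$ & $\la$ & $\dim V$ \\ \hline\hline
$\SL_8/\mu_4$ & 2 & $\omega_4$ & 70 & $\Sp_8$ & 3 & $\omega_3$ & 40 \\
$\SL_9/\mu_3$ & 3 & $\omega_3$ & 84 & $\Sp_4$ & 5 & $\omega_1+\omega_2$ & 12 \\
$\Spin_{16}/\mu_2$ & 2 & $\omega_8$ & 128 & $\SL_4$ & odd & $p^e\omega_1+\omega_2$, $e \ge 1$ & 24 \\
&&&& $\SL_4/\mu_2$ & 2 & $2^e\omega_1+\omega_2$, $e \ge 2$ & 24
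\end{tabular}
\smallskip
\caption{Exceptions $V = L(\la)$ with $\g_v \ne 0$, up to graph automorphism.} \label{lie.table}
\end{table}

\begin{table}[htb]
\begin{tabular}{ccc||ccc}
type & $p$ & $\la$ & type & $p$ & $\la$ \\ \hline\hline
$A_1$ & $\ne 2,3$ & $3\omega_1$, $4\omega_1$ & $A_n$ & $>0$ & $\omega_1+p^e\omega_1$, $e \ge 1$ \\
$A_2$ & $\ne 2,3$ & $3\omega_1$ & $A_n$ & $>0$ & $\omega_1+p^e\omega_n$, $e \ge 1$ \\
$A_3$ & $\ne 2$ & $2\omega_2$ & $B_n$ ($n \ge 2$) & $\ne 2$ & $2\omega_1$ \\
$A_3$ & 3 & $\omega_1+\omega_2$ & $C_4$ & $\ne 2$ & $\omega_4$ \\
$A_7$ & $\ne 2$ & $\omega_4$ & $D_n$ ($n \ge 4$) & $\ne 2$ & $2\omega_1$ \\
$A_8$ & $\ne 3$ & $\omega_3$ & $D_8$ & $\ne 2$ & $\omega_8$
\end{tabular}
\smallskip
\caption{Exceptions $V = L(\la)$ with $\g_v = 0$ but $G_v(k) \ne 1$, up to graph automorphism.} \label{group.table}
\end{table}

The characteristic is called \emph{special} for $G$ if $p = 2$ and the type is $B_n$ or $C_n$ ($n \ge 2$) or $F_4$, or if $p = 3$ and the type is $G_2$. In \cite{GG3}, Theorem \ref{MT.group} is assembled from \cite{GG2}, \cite{GL}, and the next statement, whose proof occupies most of that paper.

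\begin{specthm} \label{MT.special}
Suppose that $p$ is special for the simple group $G$ and that $V$ is faithful and irreducible. Then $\g_v = 0$ for generic $v \in V$ exactly when $\dim V > \dim G$.
\end{specthm}

We also recover the companion result of \cite{GG3} for representations that need not be faithful. Call $V$ \emph{virtually free} if $\g_v = \ker \drho$ for generic $v$.

\begin{specthm} \label{MT.restricted}
Suppose that $p$ is special for the simple group $G$ and that $V = L(\la)$ with $\la$ restricted and nonzero. Then $V$ is virtually free exactly when either $\dim V > \dim G$, or $G$ is one of $\Sp_6$, $\Sp_8$, $\Sp_{10}$, $\Sp_{12}$, $\PSp_{12}$ and $\la = \omega_n$, where $n$ is the rank of $G$.
\end{specthm}

\subsection*{Large irreducible representations}
The new ingredient is a bound whose proof involves no root systems and no assumption on $p$.

\begin{specthm} \label{MT.large}
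Let $\rho \colon G \to \GL(V)$ be an irreducible representation of a semisimple group over $k$.
\begin{enumerate}
\item \label{large.lie} If $\dim V \ge 2 \dim \drho(\g) - 2$, then $V$ is virtually free.
\item \label{large.group} If $\rho$ is faithful and $\dim V > 2 \dim G$, then $V$ is generically free.
\end{enumerate}
\end{specthm}

The idea is as follows. Irreducibility makes the space of matrices $\drho(\g)$ semistable under left and right multiplication by $\SL(V)$. Semistability bounds the tangent spaces to the locus of matrices of rank $r$ in $\drho(\g)$. Under the hypothesis of \eqref{large.lie} that locus has dimension at most $r$, so the kernels of its members cannot fill a dense subset of $V$.

\subsection*{Relation to earlier work}
The proof of Theorem \ref{MT.special} in \cite{GG3} passes to the long and short root subgroups and imports the generation theorems of \cite{GG1} and the results on spinors of \cite{GGspin}. It derives a bound for each type, and checks several of the representations below those bounds by computer. Those bounds also apply to reducible representations, which we do not discuss.

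For Theorems \ref{MT.special}--\ref{MT.large} we quote only Kempf's theorem \cite{Kempf}, Steinberg's tensor product theorems \cite{St}, and L\"ubeck's list of small irreducible representations \cite{Lu}. The last two are used in \cite{GG3} as well. We need no generation results, no classification of nilpotent orbits, and no machine computation of stabilizers. The passage from Theorem \ref{MT.special} to Theorem \ref{MT.group} is the one in \cite{GG3} and has the same two outside inputs, which we do not reprove: the result of \cite{GG2} for non-special $p$, and the result of \cite{GL} on $k$-points. Neither gives the vanishing of $\g_v$ in special characteristic.

The tools behind Theorem \ref{MT.large} are known in other settings. Applying Kempf's theorem to a subspace of a tensor product is the method of Totaro's proof \cite{Totaro} of the tensor product theorem of Faltings and W\"ustholz \cite{FW}, and Proposition \ref{key} is an inequality of that kind. Semistability of invariant tensors in a product of irreducible representations is deduced from Kempf's theorem in \cite[Lemma 63]{CLZ}, and the instability caused by a large block of zeros is exploited in \cite{BCC}. We are not aware of an earlier application of these ideas to generic stabilizers.

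\smallskip

After two elementary lemmas (\S\ref{lemmas.sec}), we prove Theorem \ref{MT.large} in \S\ref{large.sec}. The representations that it leaves open in special characteristic are listed in \S\ref{list.sec}. Some linear algebra in characteristic 2 (\S\ref{two.sec}) settles those of type $B$ (\S\ref{B.sec}) and type $C$ (\S\ref{C.sec}). The last three sections deduce Theorems \ref{MT.special}, \ref{MT.restricted}, and \ref{MT.group}.

\subsection*{Notation}
Semisimple groups are smooth and connected. We write $L(\la)$ for the irreducible representation with highest weight $\la$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, which differs from \cite{GG3} and \cite{Lu}. Thus $\alpha_n$ is the only short simple root of $B_n$ and the only long simple root of $C_n$. For $p > 0$, the weight $\sum c_i \omega_i$ is \emph{restricted} if $0 \le c_i < p$ for all $i$.

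\section{Two lemmas on $\g_v$} \label{lemmas.sec}

The first lemma is the usual dimension count, compare \cite[Lemma 4]{AP} and \cite[\S1]{GG1}.

\begin{lem} \label{count}
Let $r \ge 1$ and let $X \subseteq \End(V)$ be a constructible set whose elements have rank at least $r$. Suppose that $\dim X < r$, or that $\dim X \le r$ and $X$ is stable under multiplication by $k^\times$. Then a generic $v \in V$ is killed by no element of $X$.
\end{lem}

\begin{proof}
The set $\{ (x,v) \in X \times V \mid xv = 0 \}$ has dimension at most $\dim X + \dim V - r$. If $X$ is stable under $k^\times$, every nonempty fiber of its projection to $V$ has positive dimension. In both cases the image of the projection has dimension less than $\dim V$.
\end{proof}

\begin{lem} \label{small}
If $G$ is semisimple and $0 < \dim V \le \dim \drho(\g)$, then $V$ is not virtually free.
\end{lem}

\begin{proof}
Suppose that the map $\drho(\g) \to V$, $a \mapsto av$, is injective for some $v = v_0$. It is then bijective, so the orbit of $v_0$ is dense in $V$. The determinant of this map, as a function of $v$, is a nonzero homogeneous polynomial of degree $\dim V$. It is $G$-invariant because $G$ has no nontrivial characters. The dense orbit forces it to be constant, a contradiction.
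\end{proof}

\section{Semistability and large representations} \label{large.sec}

We use the following form of Kempf's theorem \cite[Th.~3.4, Cor.~3.5]{Kempf}, which holds in every characteristic: \emph{Let $w$ be a nonzero vector in a representation of a semisimple group $H$. If $0$ is in the closure of the orbit $Hw$, then the stabilizer of $w$ in $H(k)$ lies in a proper parabolic subgroup of $H$.}

For a subspace $\ga$ of $\End(V)$ and $x \in \End(V)$, put
\[
\ga(x) := \{ a \in \ga \mid a(\ker x) \subseteq \im x \}.
\]

\begin{prop} \label{key}
Let $\rho \colon G \to \GL(V)$ be an irreducible representation of a semisimple group, with $\dim V = N$. Let $\ga \subseteq \End(V)$ be a subspace of dimension $d$ that is stable under conjugation by $G$. If $x \in \End(V)$ has rank $r \ge 1$, then
\[
\dim \ga(x) \le 2rd/N.
\]
If moreover $x \in \ga$, then $\dim \ga(x) \le 2rd/N - 1$.
\end{prop}

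\begin{proof}
We may assume $d > 0$. Let $H := \SL(V) \times \SL(V)$ act on $\End(V)$ by $(g, g') \cdot a = g a g'^{-1}$, and let $w$ span the line $\wedge^d \ga$ in $\wedge^d \End(V)$. As $G$ has no nontrivial characters, the pairs $(\rho(g), \rho(g))$ belong to $H$ and fix $w$. As $V$ is irreducible, no proper parabolic subgroup of $H$ contains all these pairs. By Kempf's theorem, $0$ is not in the closure of $Hw$.

Choose projections $P, Q \in \End(V)$ with $\im P = \im x$ and $\ker Q = \ker x$, and set
\[
\sigma(t) := 1 - P + tP, \qquad \tau(t) := 1 - Q + tQ.
\]
Both have determinant $t^r$. For $a \in \ga$, the product $\sigma(t)\, a\, \tau(t)$ is a polynomial in $t$. Its constant term $(1-P)a(1-Q)$ vanishes when $a \in \ga(x)$. Moreover, $\sigma(t)\, x\, \tau(t) = t^2 x$.

Put $e := \dim \ga(x)$ if $x \notin \ga$, and $e := \dim \ga(x) + 1$ if $x \in \ga$. Write $w$ as the wedge product of a basis of $\ga$ that extends a basis of $\ga(x)$, the latter containing $x$ if $x \in \ga$. We see that $a \mapsto \sigma(t)\, a\, \tau(t)$ carries $w$ to a polynomial in $t$ divisible by $t^e$.

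For $t \in k^\times$, the operators $t^{-r}\sigma(t^N)$ and $t^{-r}\tau(t^N)$ have determinant 1. Hence $a \mapsto t^{-2r} \sigma(t^N)\, a\, \tau(t^N)$ is the action of an element of $H$, and it carries $w$ to $t^{Ne - 2rd}$ times a polynomial in $t$. This cannot tend to $0$ as $t \to 0$, so $Ne \le 2rd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT.large}]
Put $\ga := \drho(\g)$, $d := \dim \ga$, and $N := \dim V$. If a subvariety of $\End(V)$ consists of matrices of rank $r$, then each of its tangent vectors at a point $x$ maps $\ker x$ into $\im x$. Indeed, choose bases of the source and target in which $x = \left( \begin{smallmatrix} I_r & 0 \\ 0 & 0 \end{smallmatrix} \right)$. The entries of the lower right block are then differentials at $x$ of minors of size $r+1$.

\eqref{large.lie}: For $r \ge 1$, let $X_r$ be the set of elements of rank $r$ in $\ga$. It is stable under $k^\times$, so by Lemma \ref{count} it suffices to show that $\dim X_r \le r$. Suppose instead that $\dim X_r \ge r+1$, so that $d \ge r+1$. The tangent space to $X_r$ at $x$ lies in $\ga(x)$, so Proposition \ref{key} gives $r + 2 \le 2rd/N$. Since $N \ge 2d-2$, we get $(d-1)(r+2) \le rd$, that is, $2d \le r+2$. This contradicts $d \ge r+1$.

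\eqref{large.group}: View $G$ as a closed subgroup of $\GL(V)$. For $r \ge 1$, let $Y_r$ be the set of matrices of rank $r$ of the form $x = g - 1$ with $g \in G(k)$. A tangent vector to $Y_r$ at $x$ has the form $ag$ with $a \in \ga$, and $a \in \ga(x)$ because $g$ is the identity on $\ker x$. Thus $\dim Y_r \le 2rd/N < r$. Lemma \ref{count} gives $G_v(k) = 1$ for generic $v$, and \eqref{large.lie} gives $\g_v = 0$.
\end{proof}

\section{Irreducible representations below the bound} \label{list.sec}

Suppose that $p$ is special for $G$. By \cite[Th.~4.4, Th.~5.1]{Lu}, the nonzero restricted weights $\la$ with $\dim L(\la) < 2\dim G$ are those in Table \ref{small.table}.

\begin{table}[htb]
\begin{tabular}{cc|ccc}
type & $\dim G$ & $\la$ & condition & $\dim L(\la)$ \\ \hline\hline
$B_n$, $C_n$ & $2n^2+n$ & $\omega_1$ & $n \ge 2$ & $2n$ \\
&& $\omega_2$ & $n \ge 3$ & $2n^2 - n - \gcd(2,n)$ \\
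&& $\omega_3$ & $n = 4$, $5$ & 48, 100 \\
&& $\omega_n$ & $2 \le n \le 8$ & $2^n$ \\
&& $\omega_1+\omega_2$ & $n = 2$ & 16 \\ \hline
$F_4$ & 52 & $\omega_1$, $\omega_4$ && 26 \\ \hline
$G_2$ & 14 & $\omega_1$, $\omega_2$ && 7 \\
&& $2\omega_1$, $2\omega_2$ && 27
\end{tabular}
\smallskip
\caption{Nontrivial restricted irreducible representations of dimension less than $2\dim G$, for special $p$.} \label{small.table}
\end{table}

We need two facts about the simply connected cover of $G$ from \cite[Th.~1.1, \S\S10--11]{St}. First, if $\la = \la_0 + p\la_1$ with $\la_0$ restricted and $\la_1$ dominant, then $L(\la) \cong L(\la_0) \ot L(p\la_1)$, and $L(p\la_1)$ is a Frobenius twist of $L(\la_1)$. Second, if $p$ divides $\langle \la, \alpha^\vee \rangle$ for every short simple root $\alpha$, then $L(\la)$ factors through the very special isogeny, whose differential kills the short root vectors. Root vectors of the simply connected cover have nonzero image in $\g$, so:
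\begin{equation} \label{faithful}
\text{if $L(\la)$ is faithful, then $\langle \la_0, \alpha^\vee \rangle \ne 0$ for some short simple root $\alpha$.}
\end{equation}

\begin{lem} \label{list}
Suppose that $p$ is special for $G$, that $V$ is faithful and irreducible, and that $\dim G < \dim V < 2\dim G - 2$. Then $p = 2$ and one of the following holds.
\begin{enumerate}
\item \label{list.spin} $G = \Spin_{2n+1}$ with $n = 7$ or $8$, and $V$ is the spin representation $L(\omega_n)$.
\item \label{list.tensor} $G = \Sp_{2n}$ with $n \ge 2$, and $V \cong L(\omega_1) \ot M$ with $\dim M = 2n$.
\item \label{list.wedge} $G = \Sp_{2n}$ with $n = 4$ or $5$, and $V = L(\omega_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V = L(\la)$, and regard $B_2$ as $C_2$. If $\la$ is restricted, Table \ref{small.table} leaves $\omega_n$ for $n = 7, 8$, then $\omega_3$ for $n = 4, 5$, and $\omega_1 + \omega_2$ for $n = 2$. By \eqref{faithful}, the type is $B_n$ in the first case and $C_n$ in the second. In the third, $V \cong L(\omega_1) \ot L(\omega_2)$ by comparing highest weights and dimensions.

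If $\la$ is not restricted, then by \eqref{faithful} both factors of $L(\la_0) \ot L(p\la_1)$ are nontrivial. This excludes $G_2$ and $F_4$, since $7^2$ and $26^2$ are too large. In types $B_n$ and $C_n$, each factor has dimension at least $2n$, and hence exactly $2n$ because $2n(2n+1) = 2\dim G$. By \eqref{faithful}, the type is $C_n$ and $\la_0 = \omega_1$.

In every case $\la$ is outside the root lattice, so $G$ is simply connected.
\end{proof}

\section{Linear algebra in characteristic 2} \label{two.sec}

In this section and the next two, $p = 2$ and $V$ is faithful, so that $\g$ is a subspace of $\End(V)$ closed under squaring. As in \cite[\S1]{GG1}, we use the standard fact that
\begin{equation} \label{reduce}
\text{if $\g_v \ne 0$, then $\g_v$ contains some $x \ne 0$ with $x^2 \in \{0, x\}$.}
\end{equation}
To see this, take $0 \ne y \in \g_v$. Squaring is a Frobenius-semilinear endomorphism of the span of $y, y^2, y^4, \ldots$, so it kills or fixes a nonzero vector.

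\subsection*{Ranks}
For an operator $x$ on a vector space $M$ with $x^2 \in \{0, x\}$, put
\[
\chi(M) := \dim M - 2 \rank(x|_M).
\]
If $x^2 = x$, this is the multiplicity of the eigenvalue 0 minus that of the eigenvalue 1. If $x^2 = 0$, it is the dimension of the homology $\ker x / \im x$. When $x$ is of the same kind on $M$ and $M'$ and acts on $M \ot M'$ as $x \ot 1 + 1 \ot x$, we have
\begin{equation} \label{mult}
\chi(M \ot M') = \chi(M)\, \chi(M'),
\end{equation}
by adding eigenvalues or by the K\"unneth formula, respectively.

\subsection*{Dimensions}
Let $E$ be a space of dimension $2n$ with a nondegenerate alternating form $b$. Then $\lsp(E)$ consists of the $y \in \End(E)$ for which the form $b(yu, w)$ is symmetric. Call $y$ \emph{alternating} if this form is alternating. The following count is standard; the square-zero case appears in \cite[\S8]{GG3}.

\begin{lem} \label{dims}
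Among the elements of rank $r$ in $\lsp(E)$:
\begin{enumerate}
\item the idempotents form a set of dimension at most $r(2n-r)$, which is empty for odd $r$;
\item those of square zero form a set of dimension at most $r(2n+1-r)$, which is empty for $r > n$;
\item the alternating ones of square zero form a set of dimension at most $r(2n-r)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $y \in \lsp(E)$ has image $W$, then $\ker y = W^\perp$. So an idempotent is determined by $W$, which is nondegenerate. If $y^2 = 0$, then $W$ is totally isotropic, and such subspaces form a variety of dimension $r(2n-r) - \binom{r}{2}$. Given $W$, the element $y$ is determined by the form $b(yu,w)$ on the $r$-dimensional space $E/W^\perp$. This form has $\binom{r+1}{2}$ parameters, or $\binom{r}{2}$ if it is alternating.
\end{proof}

\section{Type $B_n$: the spin representation} \label{B.sec}

Let $S := k[z_1, \ldots, z_n]/(z_1^2, \ldots, z_n^2)$. The algebra $\End(S)$ is a Clifford algebra. It is generated by the multiplications $z_i$ and the derivatives $\partial_i$, with defining relations
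\begin{equation} \label{clifford}
z_i^2 = \partial_i^2 = [z_i, z_j] = [\partial_i, \partial_j] = 0, \qquad [\partial_i, z_j] = \delta_{ij}.
\end{equation}
Let $\gh$ be the span of $1$, the $z_i$, and the $\partial_i$. For $u, w \in \gh$, both $u^2$ and $b(u,w) := [u,w]$ are scalars, and $b$ induces a nondegenerate alternating form on $E := \gh/k$. Each element of $E$ has exactly one lift to $\gh$ of square zero.

The spin representation of $G = \Spin_{2n+1}$ is realized on $S$. The short root vectors act as $z_i$ and $\partial_i$, and the long ones as $z_i z_j$, $z_i \partial_j$, and $\partial_i \partial_j$ for $i \ne j$. These operators and their commutators span $\g$, so $\g$ lies in the span $\gh\gh$ of the products of two elements of $\gh$. The rule $u \wedge w \mapsto uw$ defines a surjection $\wedge^2 \gh \to \gh\gh/k$. By the normal form for bivectors, each $x \in \g$ can therefore be written as
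\begin{equation} \label{normal}
x = c + u_1 u_2 + \cdots + u_{2m-1} u_{2m}
\end{equation}
with $c \in k$ and $u_1, \ldots, u_{2m} \in \gh$ linearly independent. Here $u_1$ may be chosen to be any nonzero vector in the span $U$ of the $u_i$. For $f \in \gh$ we have
\begin{equation} \label{bracket}
[x, f] = \sum_{i=1}^m \bigl( b(u_{2i}, f)\, u_{2i-1} + b(u_{2i-1}, f)\, u_{2i} \bigr).
\end{equation}

The next result was first obtained in \cite{GGspin}, by computer. The device of bounding $\rank x$ by means of an invertible commutator also occurs in \cite[\S3]{GG3}.

\begin{prop} \label{spin}
For $n = 7$ or $8$, we have $\g_v = 0$ for generic $v \in S$.
\end{prop}

\begin{proof}
Put $X := \{ x \in \g \mid x^2 \in \{0, x\} \}$. By \eqref{reduce}, we must show that no nonzero element of $X$ kills a generic vector.

\emph{Elements of rank at least $2^{n-1}$.} For $x \in X$, let $y \in \End(E)$ be induced by $[x, \cdot\,]$. It is alternating by \eqref{bracket}, and $y^2 \in \{0, y\}$ because $[x,[x,f]] = [x^2, f]$. By Lemma \ref{dims}, such $y$ form a set of dimension at most $n^2$.

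The operators $a$ with $[a, \gh] \subseteq k$ are exactly the elements of $\gh$, because $\gh$ already realizes every linear form on $E$ in this way and only scalars commute with $\gh$. So each fiber of $x \mapsto y$ is a closed subset of a coset $x + \gh$. It is a proper subset, since $x + c$ has an eigenvalue other than 0 and 1 when $c \ne 0, 1$. Hence the fibers have dimension at most $2n$, and
\[
\dim X \le n^2 + 2n < 2^{n-1}.
\]
Lemma \ref{count} now disposes of the elements of $X$ of rank at least $2^{n-1}$.

\emph{Elements of smaller rank.} Let $x \in \g$ satisfy $0 < \rank x < 2^{n-1}$, and write it as in \eqref{normal}. For $f \in \gh$, the commutator $[x,f] \in \gh$ has rank less than $2^n$, so the scalar $[x,f]^2$ is zero. If $1 \in U$, we could take $u_1 = 1$, and \eqref{bracket} would give $[x,f] = 1$ for a suitable $f$. So $U$ embeds in $E$, and \eqref{bracket} gives $[x, \gh] = U$. Thus the elements of $U$ have square zero, and therefore commute. It follows that $x^2 = c^2$, and $c = 0$ because $x$ is not invertible.

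We have shown that $x$ belongs to $Z_m$ for some $1 \le m \le n/2$, where $Z_m$ is the set of sums $u_1u_2 + \cdots + u_{2m-1}u_{2m}$ in which the $u_i \in \gh$ are linearly independent, commute, and have square zero. The span $U$ is determined by its image in $E$, a totally isotropic subspace of dimension $2m$. The span of the products of two elements of $U$ has dimension at most $\binom{2m}{2}$. As in Lemma \ref{dims}, we obtain
\[
\dim Z_m \le 2m(2n-2m).
\]

To find the rank of $x \in Z_m$, extend the images of the $u_i$ to a symplectic basis of $E$, and lift that basis to elements of square zero. The lifts satisfy \eqref{clifford}. By the Skolem--Noether theorem, $x$ is similar to $z_1 z_2 + \cdots + z_{2m-1} z_{2m}$. On $k[z_1, z_2]/(z_1^2, z_2^2)$ the operator $z_1 z_2$ has rank 1 and $\chi = 2$. By \eqref{mult}, $\chi(S) = 2^m \cdot 2^{n-2m}$, so
\[
\rank x = 2^{n-1} - 2^{n-1-m}.
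\]
For $n = 7$ and $m = 1, 2, 3$, the ranks are $32, 48, 56$, while $\dim Z_m$ is at most $24, 40, 48$. For $n = 8$, the rank is at least 64 and $\dim Z_m \le 64$. Since $Z_m$ is stable under $k^\times$, Lemma \ref{count} applies in each case.
\end{proof}

\section{Type $C_n$} \label{C.sec}

Let $G = \Sp(E)$, where $E = L(\omega_1)$ has dimension $2n$. By \eqref{reduce} and Lemmas \ref{count} and \ref{dims}, a faithful representation $V$ has $\g_v = 0$ for generic $v$ provided that every $x \in \g$ of rank $r \ge 1$ on $E$ satisfies
\begin{align}
\rank(x|_V) &\ge r(2n+1-r) && \text{if $x^2 = 0$,} \label{C.nil} \\
\rank(x|_V) &> r(2n-r) && \text{if $x^2 = x$.} \label{C.tor}
\end{align}

\begin{prop} \label{tensor}
If $V = E \ot M$ is faithful and $\dim M = 2n$, then $\g_v = 0$ for generic $v \in V$.
\end{prop}

\begin{proof}
Since $|\chi(M)| \le 2n$, formula \eqref{mult} gives $\chi(V) \le 2n\,|2n - 2r|$, that is,
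\[
\rank(x|_V) \ge 2n \min\{ r, 2n - r \}.
\]
This implies \eqref{C.nil}, where $r \le n$. It also implies \eqref{C.tor} for $r < 2n$. For $r = 2n$, inequality \eqref{C.tor} holds because $V$ is faithful.
\end{proof}

\begin{prop} \label{wedge}
If $n = 4$ or $5$ and $V = L(\omega_3)$, then $\g_v = 0$ for generic $v \in V$.
\end{prop}

\begin{proof}
The dominant weights of $\wedge^3 E$ are $\omega_3$, with multiplicity one, and $\omega_1$. As $\dim V = 48$ or $100$, the composition factors of $\wedge^3 E$ are $V$ and $n - 3$ copies of $E$.

If $x^2 = x$, counting eigenvalues gives
\[
\rank(x|_V) = r \binom{2n-r}{2} + \binom{r}{3} - (n-3) r.
\]
For $r = 2, 4, \ldots, 2n$, the values are $28, 24, 20, 48$ when $n = 4$, and $52, 56, 44, 48, 100$ when $n = 5$. All exceed $n^2$, so \eqref{C.tor} holds.

If $x^2 = 0$, then $x$ has $r$ Jordan blocks of size 2 on $E$ and $m := 2n - 2r$ of size 1. The exterior algebra of $E$ is the tensor product of the exterior algebras of the blocks, so \eqref{mult} gives
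\[
\sum\nolimits_j \chi(\wedge^j E)\, t^j = (1 + t^2)^r (1 + t)^m.
\]
In a short exact sequence, the value of $\chi$ on each term is at most the sum of its values on the other two, by the long exact homology sequence. Hence
\[
\chi(V) \le \chi(\wedge^3 E) + (n-3) \chi(E) = \binom{m}{3} + (r + n - 3) m.
\]
The resulting lower bounds for $\rank(x|_V) = \frac12 (\dim V - \chi(V))$ verify \eqref{C.nil}:
\[
\begin{array}{c|cccc|ccccc}
& \multicolumn{4}{c|}{n = 4} & \multicolumn{5}{c}{n = 5} \\
r & 1 & 2 & 3 & 4 & 1 & 2 & 3 & 4 & 5 \\ \hline
\text{lower bound} & 8 & 16 & 20 & 24 & 10 & 28 & 38 & 44 & 50 \\
r(2n+1-r) & 8 & 14 & 18 & 20 & 10 & 18 & 24 & 28 & 30
\end{array}
\]
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{MT.special}}

Since $V$ is faithful, $\dim \drho(\g) = \dim G$. If $\dim V \le \dim G$, then $\g$ does not act generically freely, by Lemma \ref{small}. If $\dim V \ge 2 \dim G - 2$, then it does, by Theorem \ref{MT.large}\eqref{large.lie}. The representations in between are listed in Lemma \ref{list}, and $\g$ acts generically freely on them by Propositions \ref{spin}, \ref{tensor}, and \ref{wedge}. \qed

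\section{Proof of Theorem \ref{MT.restricted}}

This section is not needed for Theorem \ref{MT.group}. Put $\ga := \drho(\g)$. The image $\rho(G)$ is a simple group isogenous to $G$, so $p$ is special for it. It acts faithfully on $V$, and its Lie algebra contains $\ga$. If $\dim V > \dim G$, Theorem \ref{MT.special} for $\rho(G)$ shows that $V$ is virtually free.

Assume then that $\dim V \le \dim G$. By Table \ref{small.table}, $\la$ is a fundamental weight $\omega_i$, and $\dim V$ is at most the number of roots. If $p \nmid \langle \la, \alpha^\vee \rangle$ for a root $\alpha$, then the commutator of the root vectors for $\pm\alpha$ acts nontrivially, and hence so do all root vectors of that length. This applies to some long root, because the coroots of the long roots generate the coroot lattice.

If $\alpha_i$ is short, it follows that every root is a weight of $\ga$, so $\dim \ga \ge \dim V$. If $\alpha_i$ is long, the highest root $\tilde\alpha$ is still the highest weight of $\ga$, so $\dim \ga \ge \dim L(\tilde\alpha)$. This is at least $\dim V$ when $\la = \tilde\alpha$, and also when $V$ has the least dimension among nontrivial irreducible representations. In all these cases Lemma \ref{small} shows that $V$ is not virtually free.

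By Table \ref{small.table}, what remains is type $C_n$ with $3 \le n \le 6$ and $\la = \omega_n$. Here $G = \Sp_{2n}$, or $n$ is even and $G = \PSp_{2n}$. The representation is the space $S$ of \S\ref{B.sec}, pulled back along the very special isogeny $\Sp_{2n} \to \Spin_{2n+1}$. The short root vectors act as zero, and those for the long roots $\pm 2\eps_j$ act as $z_j$ and $\partial_j$. In particular $\ga \supseteq \gh$.

The monomial $\prod_{j \in J} z_j$ has weight $-\omega_n + \sum_{j \in J} 2\eps_j$. The characters $2\eps_j$ all have the same differential, since any two differ by twice a root, and this differential vanishes exactly when $G = \Sp_{2n}$. So $\ga = \gh$ for $\Sp_{2n}$, and $\ga = \gh \oplus k\pi$ for $\PSp_{2n}$, where $\pi$ is the projection onto the odd part $S_1$ of $S$ along the even part $S_0$. Thus $\dim \ga$ is $2n+1$ or $2n+2$, respectively. By Theorem \ref{MT.large}\eqref{large.lie}, $S$ is virtually free for $\Sp_8$, $\Sp_{10}$, $\Sp_{12}$, and $\PSp_{12}$.

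For the last two groups, put $v := 1 + z_1 \cdots z_n$. If $G = \Sp_6$, the seven vectors $v$, $z_j v$, $\partial_j v$ are linearly independent. This is an open condition on $v$, so $S$ is virtually free. If $G = \PSp_8$, then $v \in S_0$ and the vectors $z_j v$, $\partial_j v$ span $S_1$. The action map $G \times S_0 \to S$ therefore has surjective differential at $(1, v)$, and so is dominant. A generic vector is then killed by a conjugate of $\pi \in \ga$, and $S$ is not virtually free. \qed

\section{Proof of Theorem \ref{MT.group}}

We conclude as in \cite{GG3}, using two published results on a faithful irreducible representation $V$ of a simple group $G$.
\begin{enumerate}
\item[(i)] If $p$ is \emph{not} special for $G$, then $\g_v = 0$ for generic $v$ exactly when $\dim V > \dim G$ and $(G,V)$ is absent from Table \ref{lie.table}. This is the case of \cite[Th.~A]{GG2} that is proved in that paper.
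\item[(ii)] Suppose $\dim V > \dim G$. If $(G,V)$ is in Table \ref{group.table} or in the left half of Table \ref{lie.table}, then $G_v(k) \ne 1$ for generic $v$. Otherwise $G_v(k) = 1$ for generic $v$. See \cite[\S1.1, Table 1.1]{GL}.
\end{enumerate}
By Theorem \ref{MT.large}, they are needed only for $\dim V \le 2 \dim G$.

The group scheme $G_v$ is finite \'etale exactly when $\g_v = 0$. No entry of Table \ref{lie.table} has special characteristic, so part \eqref{MT.et} is Theorem \ref{MT.special} for special $p$ and is (i) for all other $p$. A finite \'etale group scheme over $k$ is trivial exactly when its group of $k$-points is trivial, so part \eqref{MT.free} follows from part \eqref{MT.et} and (ii). \qed

\end{document}
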